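\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BT}{\mathbb T}
\newcommand{\TT}{\mathbf T}
\newcommand{\tTT}{\widetilde{\mathbf T}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\oO}{\mathcal O}
\newcommand{\Ovir}{\widehat{\mathcal O}^{\mathrm{vir}}}
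\newcommand{\rr}{\overline r}
\newcommand{\ee}{\mathfrak e}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Tetrahedron instantons and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fasola--Monavari computed the $K$-theoretic partition function of tetrahedron
instantons by reducing it, through a sign rule of Kool--Rennemo, to Okounkov's
formula for the Donaldson--Thomas invariants of $\BC^3$. We give a short proof of
their theorem which uses neither result. Comparing two limits of the framing
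parameters shows that all the partition functions are governed by one sequence of
rational functions, and a cyclic permutation of the framing reduces their residues
to MacMahon's count of plane partitions. Okounkov's formula is recovered as a
special case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tetrahedron instantons}
Tetrahedron instantons were introduced in string theory by Pomoni--Yan--Zhang
\cite{PYZ}, and were given an algebro-geometric definition by Fasola--Monavari
\cite{FM}. Let $\BC^3_i=Z(x_i)\subset\BC^4$ be the four coordinate hyperplanes and
let $\Delta$ be their union. For $\rr=(r_1,r_2,r_3,r_4)\in\mathbb Z_{\geq0}^4$, the
\emph{moduli space of tetrahedron instantons} is the Quot scheme of length $n$
quotients
\[
\CM_{\rr,n}=\Quot_\Delta(\CE_{\rr},n),\qquad
\CE_{\rr}=\bigoplus_{i=1}^4\oO_{\BC^3_i}^{\oplus r_i}.
\]
It is cut out in a smooth variety by an isotropic section of a special orthogonal
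bundle, so it carries a virtual structure sheaf $\Ovir$ in the sense of Oh--Thomas
\cite{OT}. We recall the construction in Section \ref{sec:moduli}.

\subsection{Partition function}
Set $r=\sum_i r_i$. The construction is equivariant for the torus
\[
\TT=\TT_0\times\TT_1,\qquad \TT_0=\{t_1t_2t_3t_4=1\}\subset(\BC^*)^4,\qquad
\TT_1=(\BC^*)^r,
\]
where $\TT_1$ scales the summands of $\CE_{\rr}$. The \emph{partition function} is
defined, by $\TT$-localisation, as
\[
\CZ_{\rr}(q)=\sum_{n\geq0}\chi\big(\CM_{\rr,n},\Ovir\big)\,q^n .
\]
Write $\CZ^{(i)}=\CZ_{e_i}$, where $e_1,\dots,e_4$ is the standard basis, and set
\[
\kappa_i=t_i^{-1},\qquad \kappa_{\rr}=\prod_{i=1}^4\kappa_i^{r_i},\qquad
[x]=x^{\frac12}-x^{-\frac12},\qquad
\Exp\big(g(t,q)\big)=\exp\sum_{k\geq1}\frac{g(t^k,q^k)}{k}.
\]
Square roots of characters are taken on a cover of $\TT$, so that
$\prod_a t_a^{1/2}=1$. Our purpose is to give a simple proof of the main theorem of
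\cite{FM}, whose first formula was independently conjectured in \cite{PYZ2}.

\begin{theorem}[Theorems \ref{thm:factorisation}, \ref{thm:explicit}]\label{thm:main}
For every $\rr$, the series $\CZ_{\rr}$ is given by
\[
\CZ_{\rr}((-1)^rq)=\Exp\left(-\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2][t_3][t_4]}
\frac{[\kappa_{\rr}]}{[\kappa_{\rr}^{\frac12}q][\kappa_{\rr}^{\frac12}q^{-1}]}\right),
\]
and it factorises as
\[
\CZ_{\rr}(q)=\prod_{i=1}^4\prod_{l=1}^{r_i}\CZ^{(i)}\Bigg((-1)^{r+1}q\,
\kappa_i^{\frac{-r_i-1}{2}+l}\prod_{j=1}^4\kappa_j^{\frac{r_j\sgn(i-j)}{2}}\Bigg).
\]
\end{theorem}

\subsubsection{Strategy of the proof}
There are three steps.

First, we keep only half of the equations of $\CM_{\rr,n}$. This turns the
invariants into Euler characteristics of ordinary Koszul complexes on a smooth
variety (Proposition \ref{prop:comparison}). The orientation enters through a single
global sign, and no sign at a fixed point has to be computed.

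Second, a limit of the framing parameters gives the factorisation. In rank two the
limit can be taken in two directions, and comparing the results forces
\[
\log\CZ_{\rr}((-1)^rq)=\sum_{n\geq1}c_n(t)\,[\kappa_{\rr}^n]\,q^n
\]
for rational functions $c_n$ which do not depend on $\rr$ (Corollary \ref{cor:log}).
Consequently $c_n$ is invariant under even permutations of all \emph{four}
variables, although it can be computed on $\Hilb(\BC^3_4)$ alone.

Third, we determine $c_n$ from its poles, which lie where some $t_a$ is a root of
unity. By symmetry it is enough to find the residue along $t_4=\zeta$. If $\zeta$
has order $d$, the residue is read off from the invariants with $\rr=de_4$ at
$t_4=\zeta$. A vector field localises these invariants to products of $d$ Hilbert
schemes, permuted cyclically, where they count plane partitions
(Proposition \ref{prop:roots}). This is the main new step.

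Besides standard facts on localisation and on invariants of matrices, we quote three
results: the description \eqref{eqn:spinor} of the Oh--Thomas class, an elementary
lemma of Behrend--Fantechi on monomial ideals, and MacMahon's formula. The last two
are stated in Section \ref{sec:roots}.

\subsection{Relation to earlier work}
The proof in \cite{FM} applies virtual localisation and determines the resulting
signs using the work of Kool--Rennemo \cite{KR}. It then reduces to rank one, where
it quotes Okounkov's theorem \cite[Thm.~3.3.6]{Oko}. Okounkov controls the poles of
the rank one series by his theory of factorisable sheaves on symmetric products.

The formula is also a specialisation of the Magnificent Four formula of
Nekrasov--Piazzalunga \cite{NP}, of which we know three proofs. Kool--Rennemo
\cite{KR} construct factorisable sheaves from spin modules, and Cao \cite{Cao} proves
a PBW theorem for a cohomological Hall algebra of $\BC^4$; both then appeal to
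Okounkov's theorem. Liu \cite{Liu} develops a degeneration formula for relative
Hilbert stacks and a quantum difference equation. The argument below needs no sign
rule, factorisable sheaves, Hall algebras or degenerations, and it proves the rank
one case along the way.

Several of its ingredients are borrowed. Framing independence and framing limits are
used in \cite{FMR,FM}, and go back to the rigidity principle of Nekrasov--Okounkov
\cite{NO}. The shape of the logarithm above is familiar from wall-crossing, and Cao
\cite{Cao} obtains a constraint of this kind from a Kempf--Ness stratification. The
complex $(\Omega^\bullet,df\wedge)$ on the non-commutative Hilbert scheme, and the
plan of concluding from poles, boundedness and vanishing, are Okounkov's \cite{Oko}.
Proposition \ref{prop:vector field} adapts the Koszul complex of a vector field,
studied by Carrell--Lieberman \cite{CL}, and the relation between cyclic permutations
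and Adams operations is classical \cite{Ati}. Specialisations to roots of unity appear
in \cite[Sec.~8.3]{FMR}, where the closed formula is already available. Here we
compute them directly and deduce the closed formula from them.

\section{Moduli space of tetrahedron instantons}\label{sec:moduli}

\subsection{Virtual structure sheaves}
For a vector bundle $E$ set $\ee(E)=\sum_p(-1)^p\Lambda^pE^*$. We write $\iota_u$
for contraction with a section $u$ of $E$.

Let $\CA$ be a smooth quasi-projective variety with a torus action, $\CL$ an
equivariant oriented orthogonal bundle on $\CA$, and $s$ an invariant isotropic
section. The Oh--Thomas class $\Ovir$ on $Z(s)$ depends only on these data. Suppose
that $\CL=E\oplus E^*$ is an equivariant splitting into maximal isotropic subbundles,
and write $s=(u,v)$. Then
\begin{equation}\label{eqn:spinor}
\Ovir=\epsilon\,\big(\CH^{\mathrm{even}}-\CH^{\mathrm{odd}}\big)\otimes
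(\det E\otimes K_\CA)^{\frac12},
\end{equation}
where $\CH$ is the cohomology of the $2$-periodic complex
$(\Lambda^\bullet E^*,\ \iota_u+v\wedge)$, and $\epsilon=\pm1$ according as $E$
induces the given orientation or its opposite. This is the spinor form of the
definition in \cite[Sec.~5]{OT}; see \cite{OS}, \cite[Sec.~8]{KORT} and, in the
equivariant setting, \cite[Sec.~2]{KR}. For us $\det E\otimes K_\CA$ will be a
character of the torus.

\begin{lemma}\label{lemma:half}
In the equivariant $K$-theory of coherent sheaves on $Z(u)\supset Z(s)$, the class
$\CH^{\mathrm{even}}-\CH^{\mathrm{odd}}$ equals the alternating sum of the cohomology
sheaves of the Koszul complex $(\Lambda^\bullet E^*,\iota_u)$.
\end{lemma}
\begin{proof}
The $2$-periodic complex is the total complex of the double complex with terms
$\Lambda^{i-j}E^*$ and differentials $v\wedge$ and $\iota_u$. There are finitely many
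non-zero terms in each total degree. So there is a convergent $2$-periodic spectral
sequence from the cohomology of $\iota_u$, which is supported on $Z(u)$, to $\CH$.
The class of the even part minus the odd part is the same on every page.
\end{proof}

\subsection{Non-commutative Quot scheme}
Let $V=\BC^n$. The \emph{non-commutative Quot scheme} $\CA=\CA_{r,n}$ is the quotient
by $\GL(V)$ of the space of tuples
\[
(B_1,\dots,B_4,I_1,\dots,I_r)\in\End(V)^4\times V^r
\]
such that the $I_\alpha$ generate $V$ under the action of the $B_a$. The action is
free and $\CA$ is smooth. Moreover $\CA$ is projective over the affine quotient
$\End(V)^4/\!\!/\GL(V)$ by \cite{King}, and the coordinate ring of the latter is
generated by traces of words in the $B_a$ by \cite{Pro}. We also write $V$ for the
tautological bundle on $\CA$, and we set
\[
\CN=\CN_{r,n}=\{B_4=0\}\subset\CA_{r,n}.
\]
This is the smooth variety defined in the same way with three matrices.

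The group $(\BC^*)^4\times\GL_r$ acts on $\CA$ and $\CN$. We will use its maximal
torus $\tTT=(\BC^*)^4\times\TT_1\supset\TT$, on which $t_1,\dots,t_4$ are
independent, and we denote the coordinates of $\TT_1$ by $w_1,\dots,w_r$. As in
\cite{FM}, the torus scales $B_a$ by $t_a^{-1}$ and $I_\alpha$ by $w_\alpha^{-1}$.
Thus the function $\tr B_a$ has weight $t_a$, and in $K$-theory
\begin{equation}\label{eqn:tangent}
T_\CA=\big(t_1^{-1}+t_2^{-1}+t_3^{-1}+t_4^{-1}-1\big)V^*V+\sum_\alpha w_\alpha^{-1}V .
\end{equation}
The class of $T_\CN$ is obtained by omitting $t_4^{-1}$.

\subsection{Zero-locus construction}\label{sec:zero locus}
We recall how $\Ovir$ is defined in \cite{FM}. Number the pairs $(i,l)$ with
$1\leq l\leq r_i$ lexicographically by $\alpha=1,\dots,r$, and write $i(\alpha)=i$.
Give $e_a\in\BC^4$ the weight $t_a^{-1}$, and consider on $\CA$ the bundles and section
\begin{gather*}
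H=\bigoplus_\alpha t_{i(\alpha)}^{-1}w_\alpha^{-1}V,\qquad
\CL=\big(\Lambda^2\BC^4\otimes\End V\big)\oplus H\oplus H^*,\\
s=\Big(\sum_{a<b}e_a\wedge e_b\otimes[B_a,B_b],\ (B_{i(\alpha)}I_\alpha)_\alpha,\ 0\Big).
\end{gather*}
The wedge product, the trace and the pairing of $H$ with $H^*$ give a $\TT$-invariant
quadratic form on $\CL$, for which $s$ is isotropic by the Jacobi identity. Over any
base, $s=0$ says that $V$ is a $\BC[x_1,\dots,x_4]$-module whose generator $I_\alpha$
is killed by $x_{i(\alpha)}$, that is, a quotient of $\CE_{\rr}$. Hence
$Z(s)=\CM_{\rr,n}$.

The orientation is the one induced by the maximal isotropic subbundle
$\tilde\Lambda\oplus H^*$, where $\tilde\Lambda=(e_4\wedge\BC^3)\otimes\End V$. We
apply \eqref{eqn:spinor} with
\begin{equation}\label{eqn:E}
E=\tilde\Lambda\oplus H,\qquad
u=\Big(\big([B_4,B_a]\big)_{a\leq3},\ (B_{i(\alpha)}I_\alpha)_\alpha\Big),\qquad
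\epsilon=(-1)^{rn},
\end{equation}
and with complement $(\Lambda^2\BC^3\otimes\End V)\oplus H^*$. The sign $\epsilon$
arises because $H$ has rank $rn$, and exchanging an isotropic line with its dual
reverses the orientation. Note that $E$ and $u$ are equivariant for the larger torus
$\tTT$.

\section{The partition function}

\subsection{Invariants}
The Euler characteristic of an equivariant sheaf whose support has proper fixed locus
is defined by localisation \cite{Tho}, and it commutes with proper pushforward. The
following standard lemma controls its denominator. All words are non-empty, and
supports are set-theoretic.

\begin{lemma}\label{lemma:denominator}
Let $\Sigma\subset\CA$ be a $\tTT$-invariant closed subset. Let $g_1,\dots,g_m$ be
traces of words, of weights $\mu_1,\dots,\mu_m$, whose vanishing at a point of
$\Sigma$ implies the vanishing there of the traces of all words. Let $\BT\subset\tTT$
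be a subtorus on which no $\mu_j$ is trivial, and let $\CF$ be a $\BT$-equivariant
coherent sheaf supported on $\Sigma$. Then $\Sigma^\BT$ is proper, each $H^i(\CF)$ is
a finitely generated $\BC[g_1,\dots,g_m]$-module, and
\[
\chi(\CF)=\frac{h}{\prod_j(1-\mu_j)}
\]
for a Laurent polynomial $h$. This expression is compatible with restriction to any
smaller torus on which no $\mu_j$ is trivial.
\end{lemma}
\begin{proof}
The image of $\Sigma$ in $\End(V)^4/\!\!/\GL(V)$ is a closed cone on which the
homogeneous functions $g_j$ have no common zero outside the vertex. So this cone is
finite over $\BA^m$, and $g=(g_j)\colon\Sigma\to\BA^m$ is proper. This gives finite
generation, and also the properness of $\Sigma^\BT\subset g^{-1}(0)$. In the
equivariant $K$-theory of $\BA^m$ we have $Rg_*\CF=h\cdot\oO$, where $h$ is the
character of the derived fibre at the origin. Finally
$\chi(\BA^m,\oO)=\prod_j(1-\mu_j)^{-1}$.
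\end{proof}

\begin{example}\label{ex:cases}
We use the lemma in three cases.
\begin{itemize}
\item[(i)] $(\Sigma,\BT)=(\CA,\tTT)$ or $(\CN,\TT_0)$, and the $g_j$ generate the
invariants of four or three matrices, respectively.
\item[(ii)] $\Sigma$ is the locus where $B_4$ commutes with $B_1,B_2,B_3$, and
$\BT=\tTT$ or $\TT$. We take the $\tr B_4^k$ for $k\leq n$, together with generators
of the invariants of $B_1,B_2,B_3$. Where these vanish, $B_4$ is nilpotent and
central, so every word containing $B_4$ is nilpotent.
\item[(iii)] $\Sigma\subset\CN$ is the locus where $B_1,B_2,B_3$ commute,
$\BT=\TT_0$, and the $g_j$ are the $\tr B_a^k$ for $a\leq3$ and $k\leq n$.
\end{itemize}
In cases (i) and (iii) the $\mu_j$ lie in an open half-space. So the weight spaces of
$H^i(\CF)$ are finite-dimensional, and $\chi(\CF)$ is the alternating sum of the
Hilbert series of the $H^i(\CF)$.
\end{example}

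It is convenient to replace the weights $t_{i(\alpha)}$ in $H$ by independent
variables $y_1,\dots,y_r$. Working $\tTT$-equivariantly, define
\[
E_y=\tilde\Lambda\oplus\bigoplus_\alpha y_\alpha^{-1}w_\alpha^{-1}V,\qquad
\sX(y_1,\dots,y_r;q)=\sum_{n\geq0}t_4^{-n^2}\chi\big(\CA_{r,n},\ee(E_y)\big)\,q^n .
\]
By Example \ref{ex:cases}(i), the coefficients of $\sX$ lie in
$\BQ(t_1,\dots,t_4)[w^{\pm1},y]$. By \eqref{eqn:tangent},
\begin{equation}\label{eqn:difference}
E_y-T_\CA=(1-t_4^{-1})(1-t_1^{-1}-t_2^{-1}-t_3^{-1})V^*V
+\sum_\alpha(y_\alpha^{-1}-1)w_\alpha^{-1}V .
\end{equation}

\begin{prop}\label{prop:comparison}
The coefficients of $\sX(t_{i(1)},\dots,t_{i(r)};q)$ have no pole along
$t_1t_2t_3t_4=1$, and after restriction to this divisor
\[
\CZ_{\rr}((-1)^rq)=\sX\big(t_{i(1)},\dots,t_{i(r)};\kappa_{\rr}^{\frac12}q\big).
\]
\end{prop}
\begin{proof}
The class $\ee(E)$ is represented by the Koszul complex of $u$, whose cohomology is
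supported on the locus of Example \ref{ex:cases}(ii). So $\chi(\CA,\ee(E))$ restricts
from $\tTT$ to $\TT$, and by Lemma \ref{lemma:half} its restriction is
$\chi(\CH^{\mathrm{even}}-\CH^{\mathrm{odd}})$. Taking determinants in
\eqref{eqn:difference} gives $\det E\otimes K_\CA=t_4^{-2n^2}\kappa_{\rr}^n$. The
claim follows from \eqref{eqn:spinor} and \eqref{eqn:E}.
\end{proof}

\subsection{Factorisation}
We carry out the framing limit of \cite{FMR,FM} on the smooth variety $\CA$.

\begin{prop}\label{prop:framing}
The series $\sX$ does not depend on $w$, and
\[
\sX(y_1,\dots,y_r;q)=\prod_{\alpha=1}^r\sX(y_\alpha;\,q\,y_{\alpha+1}\cdots y_r).
\]
\end{prop}
\begin{proof}
A point of $\CA_{r,n}$ is a submodule of $\BC\langle x_1,\dots,x_4\rangle^{\oplus r}$,
and it is fixed by $\TT_1$ exactly when it is a direct sum of left ideals. So
$\CA_{r,n}^{\TT_1}$ is the disjoint union of the products
$\prod_\alpha\CA_{1,n_\alpha}$ with $\sum n_\alpha=n$, and on such a product
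$V=\bigoplus_\alpha w_\alpha V_\alpha$. The $\TT_1$-fixed part of $E_y$ is the sum of
the bundles $E_{y_\alpha}$ of the factors. By \eqref{eqn:difference}, the
$\TT_1$-moving part of $E_y-T_\CA$ is
$\sum_{\alpha\neq\beta}w_\alpha^{-1}w_\beta G_{\alpha\beta}$, where
\[
G_{\alpha\beta}=(1-t_4^{-1})(1-t_1^{-1}-t_2^{-1}-t_3^{-1})V_\alpha^*V_\beta
+(y_\alpha^{-1}-1)V_\beta
\]
has rank $0$ and determinant $t_4^{-2n_\alpha n_\beta}y_\alpha^{-n_\beta}$.
Localisation gives
\begin{equation}\label{eqn:localisation}
\chi\big(\CA_{r,n},\ee(E_y)\big)=\sum_{n_1+\dots+n_r=n}
\chi\Big(\prod_\alpha\CA_{1,n_\alpha},\ \prod_\alpha\ee(E_{y_\alpha})
\prod_{\alpha\neq\beta}\ee(w_\alpha^{-1}w_\beta G_{\alpha\beta})\Big),
\end{equation}
where each term is evaluated by localising further to the proper $\tTT$-fixed locus.

If $G$ has rank $0$, then $\ee(zG)$ is a product of factors
$(1-z^{-1}x)/(1-z^{-1}x')$ in the $K$-theoretic Chern roots of $G^*$. It is
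therefore regular at $z=\infty$ and at $z=0$, with values $1$ and $(\det G)^{-1}$. By
Riemann--Roch these limits commute with $\chi$ on a proper fixed component. Hence
\eqref{eqn:localisation} stays bounded as any one $w_\alpha$ tends to $0$ or
$\infty$. Being a Laurent polynomial in $w$, it is independent of $w$.

Now put $w_\alpha=z^\alpha$ and let $z\to\infty$. The last product in
\eqref{eqn:localisation} tends to
\[
\prod_{\alpha<\beta}(\det G_{\beta\alpha})^{-1}
=\prod_{\alpha<\beta}t_4^{2n_\alpha n_\beta}y_\beta^{n_\alpha}
=t_4^{n^2}\prod_\alpha t_4^{-n_\alpha^2}(y_{\alpha+1}\cdots y_r)^{n_\alpha},
\]
which gives the formula.
\end{proof}

\begin{theorem}\label{thm:factorisation}
The factorisation in Theorem \ref{thm:main} holds.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:comparison}, $\sX(t_i;q)=\CZ^{(i)}(-\kappa_i^{-1/2}q)$. So
Propositions \ref{prop:comparison} and \ref{prop:framing} give
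\[
\CZ_{\rr}((-1)^rq)=\prod_\alpha\CZ^{(i(\alpha))}\Big(-q
\prod_{\beta<\alpha}\kappa_{i(\beta)}^{\frac12}
\prod_{\beta>\alpha}\kappa_{i(\beta)}^{-\frac12}\Big).
\]
In the factor $\alpha=(i,l)$, the exponent of $\kappa_i$ is
$\frac12(l-1)-\frac12(r_i-l)$, and that of $\kappa_j$ for $j\neq i$ is
$\frac12r_j\sgn(i-j)$.
\end{proof}

The left-hand side in Proposition \ref{prop:framing} is symmetric in the $y_\alpha$,
while the right-hand side is not visibly so. This determines the dependence on $\rr$
completely.

\begin{corollary}\label{cor:log}
There are rational functions $c_n$ on $\TT_0$ such that, for every $\rr$,
\begin{equation}\label{eqn:log}
\log\CZ_{\rr}((-1)^rq)=\sum_{n\geq1}c_n\,[\kappa_{\rr}^n]\,q^n .
\end{equation}
They are invariant under even permutations of $t_1,t_2,t_3,t_4$.
\end{corollary}
\begin{proof}
In rank one, write $\log\sX(y;q)=\sum_n\ell_n(y)q^n$. Since $\sX$ does not depend on
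$w$, exchanging $I_1$ and $I_2$ shows that $\sX(y_1,y_2;q)=\sX(y_2,y_1;q)$. By
Proposition \ref{prop:framing}, this means
\[
\ell_n(y_1)\,y_2^n+\ell_n(y_2)=\ell_n(y_2)\,y_1^n+\ell_n(y_1).
\]
So $c_n=\ell_n(y)/(1-y^n)$ does not depend on $y$. In any rank, the logarithm of the
product in Proposition \ref{prop:framing} now telescopes to
\begin{equation}\label{eqn:log X}
\log\sX(y_1,\dots,y_r;q)=\sum_{n\geq1}c_n\big(1-(y_1\cdots y_r)^n\big)q^n .
\end{equation}
By Proposition \ref{prop:comparison}, $c_n=\ell_n(t_4)/(1-t_4^n)$ restricts to
$\TT_0$, and \eqref{eqn:log} follows.

Let $\tau$ be an even permutation. Relabelling the $B_a$ and the $e_a$ by $\tau$
identifies the triple $(\CA,\CL,s)$ for $\rr=e_4$ with the one for
$\rr=e_{\tau(4)}$, and permutes the $t_a$. It acts on $\CL$ through
$\tau\in\mathrm{SL}_4$. This connected group acts by isometries, so it preserves the
orientation. Therefore $\CZ^{(\tau(4))}$ is obtained from $\CZ^{(4)}$ by the
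substitution $t_a\mapsto t_{\tau(a)}$. By \eqref{eqn:log}, this substitution fixes
$c_n$.
\end{proof}

\subsection{Vector fields}
To compute $c_n$ we may take $\rr=re_4$. In this case the invariants are
$\chi_y$-genera of $\CN$. Set
\[
\sY_{r,n}=\sum_p(-t_4)^p\chi\big(\CN_{r,n},\Omega^p\big).
\]

\begin{lemma}\label{lemma:three loops}
The function $\sY_{r,n}$ does not depend on $w$, and
\begin{equation}\label{eqn:log Y}
\log\sum_{n\geq0}t_4^{-n^2}\,\sY_{r,n}\,q^n=\sum_{n\geq1}c_n\,(1-t_4^{rn})\,q^n .
\end{equation}
\end{lemma}
\begin{proof}
For $\rr=re_4$, the equation $u=0$ says that $B_4$ commutes with all the $B_a$ and
kills the generators $I_\alpha$. Over any base this is equivalent to $B_4=0$, so the
zero scheme of $u$ is the smooth variety $\CN$. The cohomology sheaves of the Koszul
complex of $u$ are then the exterior powers of the dual of the excess bundle
$E|_\CN/N_{\CN/\CA}$. By \eqref{eqn:difference} we have
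$(E-T_\CA)|_\CN=(t_4^{-1}-1)T_\CN$, so the excess bundle has class $t_4^{-1}T_\CN$.
Thus $\chi(\CA,\ee(E))=\sY_{r,n}$, and we conclude by Proposition
\ref{prop:framing} and \eqref{eqn:log X}.
\end{proof}

From now on we work on $\TT_0$, so that $t_4=(t_1t_2t_3)^{-1}$. Consider the ring
\[
R=\BC[\TT_0]\Big[\frac1{1-t_a^k}\ :\ a=1,2,3,\ k\geq1\Big].
\]
Its elements can be restricted to the divisors $\{t_4=\text{const}\}$ and
$\{t_1t_4=1\}$. The function
\[
f=\tr\big(B_1[B_2,B_3]\big)
\]
on $\CN$ is $\GL_r$-invariant and has weight $t_4^{-1}$. Its critical scheme
$\Crit f$ is cut out by the commutators $[B_a,B_b]$; for $r=1$ it is
$\Hilb^n(\BC^3)$.

Let $\sigma\in\GL_r$ have finite order. For a
$\TT_0\times\langle\sigma\rangle$-equivariant coherent sheaf $\CF$ on $\CN$, and for
a finite sequence $C^\bullet$ of such sheaves, set
\[
\chi_\sigma(\CF)=\sum_{i,\mu}(-1)^i\tr\big(\sigma\mid H^i(\CF)_\mu\big)\,\mu,
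\qquad
\sY_\sigma(C^\bullet)=\sum_p(-t_4)^p\chi_\sigma(C^p),
\]
where $\mu$ runs over the characters of $\TT_0$. The traces of words are
$\sigma$-invariant, so the eigenspaces of $\sigma$ are submodules of the finitely
generated modules in Lemma \ref{lemma:denominator}. Hence $\chi_\sigma(\CF)$ is a
rational function, and by Example \ref{ex:cases}(iii) it lies in $R$ if $\CF$ is
supported on $\Crit f$.

The maps $df\wedge\colon t_4^p\,\Omega_\CN^p\to t_4^{p+1}\,\Omega_\CN^{p+1}$ are
equivariant. Passing to cohomology sheaves, we find that for an equivariant
subcomplex $C^\bullet$ of $(\Omega^\bullet_\CN,df\wedge)$,
\begin{equation}\label{eqn:in R}
C^\bullet\text{ is exact outside }\Crit f\quad\Longrightarrow\quad
\sY_\sigma(C^\bullet)\in R .
\end{equation}
In particular $\sY_{r,n}=\sY_{\mathrm{id}}(\Omega^\bullet_\CN)$ lies in $R$.

\begin{prop}\label{prop:vector field}
Let $\xi$ be a vector field on $\CN$ which either vanishes nowhere or is induced by
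an element of $\Lie\TT$, and let $P$ be its zero locus. Suppose that $\xi(f)=0$, and
that $\xi$ is semi-invariant under $\TT_0\times\langle\sigma\rangle$, with $\iota_\xi$
multiplying weights by the character $\nu$. Then $P$ is smooth, and
\[
\sY_\sigma(\Omega^\bullet_\CN)-\sY_\sigma(\Omega^\bullet_P)\in
\big(t_4-\nu(t,\sigma)\big)R .
\]
\end{prop}
\begin{proof}
Let $J^\bullet$ be the kernel of the restriction
$\Omega^\bullet_\CN\to\Omega^\bullet_P$. It is preserved by $\iota_\xi$ and by
$df\wedge$, and these operators anticommute because $\xi(f)=0$.

A point of $P$ is fixed by the torus generated by $\xi$. Taking eigenfunctions of
this torus as local coordinates, we have
\[
\xi=\sum_{j\leq c}\lambda_jz_j\partial_j,\qquad \lambda_j\neq0,\qquad
P=\{z_1=\dots=z_c=0\}.
\]
This has two consequences. First, $(\Omega^\bullet_\CN,\iota_\xi)$ is locally the
Koszul resolution of $\oO_P$ tensored with the exterior algebra on the $dz_j$ with
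$j>c$. It is also exact away from $P$. So $(J^\bullet,\iota_\xi)$ is exact
everywhere. Second, $\xi(f)=0$ implies $\partial_jf|_P=0$ for $j\leq c$, so
$\Crit(f|_P)\subset\Crit f$. Outside $\Crit f$, therefore, $df\wedge$ is exact on
$\Omega^\bullet_\CN$ and on $\Omega^\bullet_P$, and hence on $J^\bullet$.

Let $C^\bullet\subset J^\bullet$ be the kernel of $\iota_\xi$. By the first
consequence we have an exact sequence
\[
0\longrightarrow C^\bullet\longrightarrow J^\bullet
\xrightarrow{\ \iota_\xi\ }C^{\bullet-1}\longrightarrow0
\]
of complexes with differential $\pm df\wedge$. By the second, its long exact sequence
gives $\CH^{p-1}(C^\bullet)\cong\CH^{p+1}(C^\bullet)$ outside $\Crit f$, for all $p$.
Since $C^\bullet$ is bounded, it is exact outside $\Crit f$, and
$\sY_\sigma(C^\bullet)\in R$ by \eqref{eqn:in R}. The same short exact sequence gives
$\chi_\sigma(J^p)=\chi_\sigma(C^p)+\nu(t,\sigma)^{-1}\chi_\sigma(C^{p-1})$, so
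\[
\sY_\sigma(\Omega^\bullet_\CN)-\sY_\sigma(\Omega^\bullet_P)=\sY_\sigma(J^\bullet)
=\big(1-t_4\,\nu(t,\sigma)^{-1}\big)\,\sY_\sigma(C^\bullet).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:vanishing}
For all $n\geq1$, the function $c_n$ vanishes along $t_1t_4=1$.
\end{corollary}
\begin{proof}
Let $\xi$ generate the translations $B_1\mapsto B_1+\lambda\cdot\mathrm{id}$ of
$\CN_{1,n}$. Then $\xi(f)=\tr[B_2,B_3]=0$ and $\xi(\tr B_1)=n$, so $P$ is empty and
$\nu=t_1^{-1}$. By Proposition \ref{prop:vector field} with $\sigma=\mathrm{id}$,
$\sY_{1,n}$ vanishes along $t_1t_4=1$ for all $n\geq1$. Now use \eqref{eqn:log Y}.
\end{proof}

\subsection{Roots of unity}\label{sec:roots}
Let $\mathsf p(m)$ be the number of plane partitions of size $m$, or equivalently of
monomial ideals of colength $m$ in $\BC[x_1,x_2,x_3]$. We need two classical facts.
The first is MacMahon's formula \cite[Cor.~7.20.3]{Sta}
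\[
\mathrm M(q):=\sum_{m\geq0}\mathsf p(m)q^m=\prod_{k\geq1}(1-q^k)^{-k},
\qquad\text{that is,}\qquad
\log\mathrm M(q)=\sum_{m\geq1}q^m\sum_{j\mid m}\frac m{j^2}.
\]
The second is \cite[Lemma 4.1]{BF}: the fixed points of the torus
$S=\{t_1t_2t_3=1\}$ on $\Hilb^m(\BC^3)$ are the monomial ideals, and the Zariski
tangent space at each of them contains no non-zero $S$-invariant vector.

\begin{prop}\label{prop:roots}
Let $\zeta$ be a root of unity of order $d\geq1$. Then
\[
\sum_{n\geq0}\sY_{d,n}\big|_{t_4=\zeta}\;q^n=\mathrm M(q^d).
\]
\end{prop}
\begin{proof}
\emph{The case $d=1$.} Apply Proposition \ref{prop:vector field} to $\CN=\CN_{1,m}$,
with $\sigma=\mathrm{id}$ and with $\xi$ induced by a general element of $\Lie S$.
Here $\nu=1$ and $P=\CN^S$, so $\sY_{1,m}$ agrees with
$\sY_{\mathrm{id}}(\Omega^\bullet_P)$ along $t_4=1$.

The critical points of $f|_P$ are the points of $P\cap\Crit f$, that is, the
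$\mathsf p(m)$ monomial ideals. At such a point the Hessian of $f$ is $S$-invariant,
and its kernel is the Zariski tangent space of $\Hilb^m(\BC^3)$. This kernel has no
invariant vector, so the Hessian of $f|_P$ is non-degenerate. The $\TT_0$-weights of
the tangent space of $P$ are powers of $t_4$, and the Hessian pairs $t_4^k$ with
$t_4^{1-k}$. Since $k\neq1-k$, this tangent space has even dimension. The cohomology
of $(\Omega^\bullet_P,df\wedge)$ thus consists of one line at each monomial ideal, in
the top degree, which is even, and with weight a power of $t_4$. So
$\sY_{\mathrm{id}}(\Omega^\bullet_P)$ is a sum of $\mathsf p(m)$ powers of $t_4$, and
\begin{equation}\label{eqn:d=1}
\sY_{1,m}\in\mathsf p(m)+(t_4-1)R .
\end{equation}

\emph{The case $d>1$.} On $\CN=\CN_{d,n}$, let $\xi$ be induced by
$\diag(\zeta,\zeta^2,\dots,\zeta^d)\in\Lie\TT_1$. The entries are distinct, so
\[
P=\bigsqcup_{n_1+\dots+n_d=n}\CN_{1,n_1}\times\dots\times\CN_{1,n_d}.
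\]
A cyclic shift $\sigma\in\GL_d$ of the vectors $I_1,\dots,I_d$ multiplies $\xi$ by
$\zeta^{\pm1}$, and we choose its direction so that $\nu(t,\sigma)=\zeta$. By
Proposition \ref{prop:vector field}, $\sY_\sigma(\Omega^\bullet_\CN)$ and
$\sY_\sigma(\Omega^\bullet_P)$ agree along $t_4=\zeta$. We compute both.

Each $\TT_0$-weight space of $\sum_{i,p}(-1)^{i+p}t_4^pH^i(\CN,\Omega^p)$ is a
finite-dimensional virtual representation of $\GL_d$. By Lemma
\ref{lemma:three loops}, its character is constant on the diagonal torus. Since
$\sigma$ is diagonalisable, we get
\[
\sY_\sigma(\Omega^\bullet_\CN)=\sY_{d,n}.
\]

On $P$, the element $\sigma$ permutes the factors cyclically. Only the piece with
$n_1=\dots=n_d$ can contribute to its trace, so $\sY_\sigma(\Omega^\bullet_P)=0$
unless $n=dm$ for some $m$. In that case let
$U=\bigoplus_{i,p}t_4^pH^i(\CN_{1,m},\Omega^p)$, graded by the parity of $i+p$. By
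the K\"unneth formula the piece contributes $U^{\otimes d}$, on which $\sigma$ acts
by the cyclic shift with the Koszul sign rule. In a homogeneous weight basis of $U$,
only the tensors $b^{\otimes d}$ contribute to the trace. If $b$ has weight $\mu$
and parity $|b|$, its contribution to the supertrace is
$(-1)^{d|b|}(-1)^{(d-1)|b|}\mu^d=(-1)^{|b|}\mu^d$. Therefore
\[
\sY_\sigma(\Omega^\bullet_P)=\sY_{1,m}(t_1^d,t_2^d,t_3^d,t_4^d).
\]
The ring $R$ is stable under $t\mapsto t^d$, so by \eqref{eqn:d=1} this equals
$\mathsf p(m)$ along $t_4=\zeta$.
\end{proof}

\subsection{The explicit formula}
On $\TT_0$ we have the partial fraction expansion
\begin{equation}\label{eqn:F}
F(t):=\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2][t_3][t_4]}
=\sum_{a=1}^4\frac1{1-t_a}-2 .
\end{equation}
Indeed, both sides multiplied by $\prod_a(1-t_a)$ equal $\sum_a(t_a^{-1}-t_a)$.

\begin{theorem}\label{thm:explicit}
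We have $c_n=\sum_{k\mid n}\frac1kF(t^k)$ for all $n\geq1$, and the plethystic
formula in Theorem \ref{thm:main} holds.
\end{theorem}
\begin{proof}
Let $D=c_n-\sum_{k\mid n}\frac1kF(t^k)$. By Corollary \ref{cor:log} and
\eqref{eqn:F}, $D$ is invariant under even permutations of the $t_a$.

\emph{$D$ has no poles.} Since all $\sY_{1,m}$ lie in $R$, equations
\eqref{eqn:log Y} and \eqref{eqn:F} give $(1-t_4^n)D\in R$. Let $\zeta$ be a root of
unity of order $d\mid n$. Take $r=d$ in \eqref{eqn:log Y} and restrict to
$t_4=\zeta$. By Proposition \ref{prop:roots}, only the powers of $q^d$ survive in the
sum on the left, and their prefactors become $1$. So the left-hand side is
$\log\mathrm M(q^d)$, and
\[
(1-t_4^{dn})\,c_n\big|_{t_4=\zeta}=\sum_{j\mid (n/d)}\frac n{dj^2}.
\]
By \eqref{eqn:F}, the restriction of $(1-t_4^{dn})\frac1kF(t^k)$ to $t_4=\zeta$ is
$dn/k^2$ if $d\mid k$, and $0$ otherwise. Writing $k=dj$ and summing over $k\mid n$
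gives the same number. So $(1-t_4^{dn})D$ vanishes along $t_4=\zeta$, where
$1-t_4^{dn}$ has a simple zero. Thus $D$ has no pole along any divisor
$\{t_4=\text{const}\}$. By symmetry it has none along any divisor
$\{t_a=\text{const}\}$. As these were the only possible poles, $D$ is a Laurent
polynomial.

\emph{$D$ is constant.} Substitute $(zt_1,z^{-1}t_2,t_3,t_4)$ for $t$, and compute
$\sY_{1,m}$ by localisation on the proper fixed locus $\CN_{1,m}^{\TT_0}$. The
variable $z$ appears only in factors
\[
\frac{1-t_4z^jx}{1-z^jx},\qquad j\in\mathbb Z,
\]
where $x$ is a $K$-theoretic Chern root of the conormal bundle. These have finite
limits as $z\to0,\infty$. So $c_n$ stays bounded by \eqref{eqn:log Y}, and each
$F(t^k)$ does by \eqref{eqn:F}. The Laurent polynomial $D$ is therefore invariant
under the subgroup $(z,z^{-1},1,1)$. The images of this subgroup under even
permutations generate $\TT_0$, so $D$ is constant.

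\emph{$D$ is zero.} Along $t_1t_4=1$ we have $t_2t_3=1$, so each $F(t^k)$ vanishes
there. So does $c_n$, by Corollary \ref{cor:vanishing}.

Substituting the value of $c_n$ in \eqref{eqn:log}, we obtain
\[
\CZ_{\rr}((-1)^rq)=\exp\sum_{k,m\geq1}\frac1kF(t^k)\,[\kappa_{\rr}^{km}]\,q^{km}
=\Exp\Big(F(t)\sum_{m\geq1}[\kappa_{\rr}^m]\,q^m\Big).
\]
It remains to sum the geometric series:
\[
\sum_{m\geq1}[\kappa^m]\,q^m
=\frac{[\kappa]\,q}{(1-\kappa^{\frac12}q)(1-\kappa^{-\frac12}q)}
=-\frac{[\kappa]}{[\kappa^{\frac12}q][\kappa^{\frac12}q^{-1}]}.\qedhere
\]
\end{proof}

\begin{remark}
The case $\rr=e_4$ is Okounkov's theorem \cite[Thm.~3.3.6]{Oko}. One may also keep
the $y_\alpha$ as variables. The proof of Proposition \ref{prop:comparison}, applied
to the summand $\Lambda^2\BC^4\otimes\End V$ of $\CL$, identifies
$\sX(y_1,\dots,y_r;(y_1\cdots y_r)^{-1/2}q)$ with the generating series of
tautological invariants of $\Quot_{\BC^4}(\oO^{\oplus r},n)$. So \eqref{eqn:log X}
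and Theorem \ref{thm:explicit} also give the Magnificent Four formula for these
invariants. We do not recover the signs of the individual fixed points, which are
computed in \cite{KR,FM} and play no role in the statement of Theorem \ref{thm:main}.
\end{remark}

\end{document}
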